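\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{subsection}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ot}{\mathbin{\overline\otimes}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\begin{document}

\centerline{\Large\bf The Peterson--Thom Property for Free Araki--Woods}
\vspace{0.3cm}
\centerline{\Large\bf Factors with Periodic Singular Spectrum}
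\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: }
We prove that a free Araki--Woods factor has the Peterson--Thom property whenever the singular part of its orthogonal representation is periodic. This settles the type III$_\lambda$ case for every $0<\lambda<1$. It also gives type III$_1$ factors that have the property although their continuous cores do not. The same conclusion holds for free products of amenable von Neumann algebras whose modular groups have a common period. The case of non-periodic singular spectrum remains open.

\vspace{0.2cm}\noindent{\bf Keywords:} Peterson--Thom property, free Araki--Woods factors, strong convergence, free products

\vspace{0.2cm}\noindent{\bf 2020 Mathematics Subject Classification:} Primary 46L10, Secondary 46L54, 60B20

\section{Introduction}

Peterson and Thom \cite{PT} conjectured that a diffuse amenable subalgebra of a free group factor lies in exactly one maximal amenable subalgebra. Hayes \cite{Ha} reduced the conjecture to a tensor product version of the strong convergence theorem of Haagerup and Thorbj{\o}rnsen \cite{HT}. That version was proved by Belinschi and Capitaine \cite{BC}; see also Bordenave and Collins \cite{BoC}.

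The type III counterparts of the free group factors are Shlyakhtenko's free Araki--Woods factors $\Gamma(U)''$, where $U$ is an orthogonal representation of $\R$ \cite{Sh1}. Boutonnet, Houdayer and Vaes \cite{BHV} showed that all of them are strongly solid. In this setting one considers subalgebras with expectation, and the natural question is the following.
\begin{enumerate}
\item[] {\em Does every diffuse amenable subalgebra with expectation of $\Gamma(U)''$ lie in a unique maximal amenable subalgebra with expectation?}
\end{enumerate}
When the answer is yes, the factor is said to have the Peterson--Thom property.

Following a suggestion of Houdayer, the property was studied in type III by Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{HJKN}. They established it when $U$ has absolutely continuous spectrum, and Vaes showed in an appendix that a type III$_1$ factor inherits it from its continuous core. To our knowledge this is the best previous result. Both arguments need the core to have the property. That fails as soon as $U$ has a nontrivial eigenfrequency or two independent fixed vectors (Remark 5.1.1). In particular they apply to no factor of type III$_\lambda$ with $0<\lambda<1$.

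Write $U=U_{ac}\oplus U_s$ for the decomposition into absolutely continuous and singular parts. We answer the question whenever $U_s$ is periodic.

\vspace{0.2cm}
\textbf{Theorem 5.1.1: }{\em Suppose that $U_s(T)=1$ for some $T>0$. Then $\Gamma(U)''$ has the Peterson--Thom property. In particular, every free Araki--Woods factor that is not of type} III$_1$ {\em has the property.}
\vspace{0.2cm}

The theorem also covers type III$_1$ factors such as $L(F_2)*\Gamma(\reg_\R)''$, where $\reg_\R$ is the real regular representation. Amenable free factors may be added as well.

\vspace{0.2cm}
\textbf{Theorem 5.2.1: }{\em Let $T>0$ and $U_s(T)=1$. Let $(N_i,\varphi_i)$ be countably many amenable von Neumann algebras with faithful normal states such that $\sigma^{\varphi_i}_T=\mathrm{id}$. Then $*_i(N_i,\varphi_i)$ and $*_i(N_i,\varphi_i)*\Gamma(U)''$ have the Peterson--Thom property.}
\vspace{0.2cm}

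These results are a partial answer to the question. We do not treat non-periodic $U_s$, not even the case of two rationally independent eigenfrequencies.

All the algebras above embed with expectation in a factor whose core is an amplification of the group factor of $(\mathbb Z\times F_\infty)*F_\infty$. The Peterson--Thom property fails in this group factor because of the subalgebra $L(\mathbb Z)$. We show that subalgebras coming from the type III factor avoid this obstruction. The main technical step is the following.

\vspace{0.2cm}
\textbf{Theorem 3.3.1: }{\em Let $H$ be a countable, residually finite, exact group. Let $\cP\subseteq L(H*F_\infty)$ be generated by two amenable subalgebras with diffuse intersection. If $z$ is a nonzero central projection of $\cP$ and $\cP z$ has no amenable direct summand, then $\cP z\prec L(H)$.}
\vspace{0.2cm}

Several earlier ideas enter the proofs. The concentration argument in Section 3.2 is that of Hayes \cite{Ha}; we apply it to two random models that share their $H$-part. The use of an amenable boundary action together with local reflexivity in Section 3.3 goes back to Ozawa \cite{Oz}. The passage from the core back to the factor in Section 4.3 adapts Vaes's appendix to \cite{HJKN}.

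Section 2 collects notation and known results. Section 3 proves Theorem 3.3.1. Section 4 identifies the core of the ambient factor and proves the Peterson--Thom property for that factor. Section 5 derives the two main theorems.

\section{Notation and Preliminaries}

Von Neumann algebras other than ultraproducts have separable predual. Subalgebras are unital unless they are written inside a corner. Amenable means injective. We use without comment that amenability passes to subalgebras with expectation, to corners, to normal images, and to closures of increasing unions \cite{Co}. We write $\reg_K$ for the left regular representation of a group $K$.

\subsection{The Peterson--Thom property}

Let $AE(M)$ be the set of amenable subalgebras of $M$ that are ranges of faithful normal conditional expectations. For $Q\in AE(M)$, let $S_M(Q)$ be the von Neumann algebra generated by all members of $AE(M)$ that contain $Q$.

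\begin{definition}[\cite{HJKN}]
The algebra $M$ has the Peterson--Thom property if $S_M(Q)\in AE(M)$ for every diffuse $Q\in AE(M)$.
\end{definition}

\begin{lemma}
\begin{enumerate}
\item[(i)] The subalgebra $S_M(Q)\subseteq M$ is always with expectation.
\item[(ii)] If $S_M(A)$ is amenable for every diffuse abelian $A\in AE(M)$, then $M$ has the Peterson--Thom property.
\item[(iii)] The Peterson--Thom property passes to subalgebras with expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a faithful normal state $\chi$ whose modular group preserves $Q$. This group permutes the members of $AE(M)$ containing $Q$, so it preserves $S_M(Q)$. Takesaki's theorem gives (i).

A diffuse $Q$ has a faithful normal state with diffuse centralizer \cite[Theorem 11.1]{HS}. Hence $Q$ contains a diffuse abelian $A\in AE(M)$. The inclusion $S_M(Q)\subseteq S_M(A)$ is with expectation by (i), which gives (ii).

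If $M_1\subseteq M$ is with expectation and $Q\in AE(M_1)$, then $S_{M_1}(Q)\subseteq S_M(Q)$ is with expectation by (i). This gives (iii).
\end{proof}

\subsection{Continuous cores}

Let $\varphi$ be a faithful normal state on $M$. The core $C(M)=M\rtimes_{\sigma^\varphi}\R$ is generated by $M$ and unitaries $\Lambda_\varphi(t)$. The latter generate an abelian algebra $L_\varphi(\R)$ on which the canonical trace $\Tr$ is semifinite. The trace preserving expectation onto $L_\varphi(\R)$ sends $x\Lambda_\varphi(t)$ to $\varphi(x)\Lambda_\varphi(t)$ for $x\in M$.

For another faithful normal state $\chi$ we put $\Lambda_\chi(t)=[D\chi:D\varphi]_t\Lambda_\varphi(t)$, and the same statements hold for $\chi$. If $\sigma^\chi$ preserves $Q\subseteq M$, then $Q\vee L_\chi(\R)$ is the core of $Q$. It is amenable if and only if $Q$ is. See \cite{Ta} for these facts.

\begin{lemma}
Let $(u_n)$ be a sequence of unitaries in $M$ tending weakly to $0$. For all $x,y\in C(M)\cap L^2(C(M),\Tr)$,
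$$\sup\{|\Tr(bxu_ny)| : b\in L_\varphi(\R),\ \|b\|\le1\}\longrightarrow0 .$$
\end{lemma}
\begin{proof}
The supremum is at most $\|x\|_2\|y\|_2$. By linearity and density we may take $x=q\Lambda_\varphi(s)a$ and $y=a'\Lambda_\varphi(s')q$, where $a,a'\in M$ and $q\in L_\varphi(\R)$ is a projection of finite trace. The supremum is then at most $|\varphi(au_na')|\Tr(q)$.
\end{proof}

\subsection{Intertwining in free products}

Let $\cN\subseteq\cM$ be tracial von Neumann algebras, and let $\cP\subseteq q\cM q$. Following Popa \cite{Po}, we write $\cP\prec\cN$ if there is no sequence of unitaries $u_n\in\cP$ with $\|E_\cN(xu_ny)\|_2\to0$ for all $x,y\in\cM$. We identify $\cM$ with the corner $\cM\otimes e_{11}$ of $\cM\ot B(\ell^2)$.

\begin{lemma}
Suppose that $\cM=\cN*\cN_1$ is a tracial free product, that $\cP\subseteq q\cM q$ is diffuse, and that $\cP\prec\cN$. Then there is a nonzero partial isometry $v\in\cM\ot B(\ell^2)$ with
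$$vv^*\in\cP'\cap q\cM q\qquad\text{and}\qquad v^*\cP v\subseteq\cN\ot B(\ell^2).$$
\end{lemma}
\begin{proof}
By \cite[Theorem 2.1]{Po} there are a projection $f\in M_n(\cN)$, a unital normal homomorphism $\theta:\cP\to fM_n(\cN)f$, and a nonzero partial isometry $v\in M_{1,n}(q\cM)f$ such that $xv=v\theta(x)$ for $x\in\cP$. The projection $v^*v$ commutes with the diffuse algebra $\theta(\cP)$. It therefore belongs to $M_n(\cN)$ by \cite[Theorem 1.1]{IPP}. Hence $v^*xv=v^*v\,\theta(x)\in M_n(\cN)$.
\end{proof}

\subsection{Amenability and random matrices}

We need five further results.
\begin{enumerate}
\item[(F1)] (\cite{BC}) Let $Y,Y'$ be independent finite families of independent normalized $n\times n$ GUE matrices, and let $s$ be a free semicircular family. Then $(Y\otimes1,1\otimes Y')$ converges strongly in probability to $(s\otimes1,1\otimes s)$ in the minimal tensor product.
\item[(F2)] (\cite{Ha,BC}) Two amenable subalgebras of $L(F_\infty)$ with diffuse intersection generate an amenable algebra.
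\item[(F3)] (\cite{Co,Ju}) Any two trace preserving embeddings of an amenable tracial von Neumann algebra into the same tracial ultraproduct of matrix algebras are unitarily conjugate.
\item[(F4)] (\cite[Lemma 2.2]{Haa}) A finite von Neumann algebra $R$ is amenable if $\|\sum_{i=1}^mu_ic\otimes\overline{u_ic}\|_{\min}=m$ for all unitaries $u_1,\dots,u_m\in R$ and all nonzero central projections $c$.
\item[(F5)] (\cite[Chapter 9]{BO}) If $G$ is exact, then $C_r^*(G)$ is locally reflexive. In particular, for a finite dimensional operator system $E\subseteq L(G)$, the inclusion is a point-ultraweak limit of complete contractions $E\to C_r^*(G)$.
\end{enumerate}

\section{Joins of Amenable Subalgebras of $L(H*F_\infty)$}

Throughout this section, $H$ is countable, residually finite and exact, and $a_1,a_2,\dots$ are free generators of $F_\infty$. Put
$$G=H*F_\infty,\qquad \cM=L(G),\qquad \cN=L(H).$$
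The group $G$ is exact \cite{Dy}. Fix a free ultrafilter $\omega$ on $\mathbb N$.

\subsection{A random matrix model}

Choose a decreasing sequence of finite index normal subgroups of $H$ with trivial intersection, and let $H_j$ be the corresponding quotients. Put $k_j=|H_j|$ and $G_j=H_j*F_\infty$. We regard representations of $G_j$ as representations of $G$. Every nontrivial element of $G$ has nontrivial image in $G_j$ for large $j$.

Let $\phi(x)=e^{2\pi iF(x)}$, where $F$ is the distribution function of the semicircle law. The function $\phi$ is Lipschitz, and it sends a standard semicircular element to a Haar unitary.

Given integers $n_j$, put $N_j=k_jn_j$. Define a random representation $\pi_j:G\to U(N_j)$ by
$$\pi_j(h)=\reg_{H_j}(h)\otimes1_{n_j}\quad(h\in H),\qquad \pi_j(a_i)=\phi(X_i),$$
where the $X_i$ are independent normalized GUE matrices of size $N_j$. Let $\pi_j'$ be an independent copy of $\pi_j$. We write $\pi_j\boxtimes\overline{\pi_j'}$ for the representation of $G\times G$ on the Hilbert space $M_{N_j}(\C)$ given by $\xi\mapsto\pi_j(g)\xi\pi_j'(g')^*$.

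\begin{lemma}
Fix $j$ and let $n_j\to\infty$. For $g\in G$ and $x\in\C[G\times G]$, in probability,
$$\tr\pi_j(g)\to\langle\reg_{G_j}(g)\delta_e,\delta_e\rangle,\qquad
\|(\pi_j\boxtimes\overline{\pi_j'})(x)\|\to\|\reg_{G_j\times G_j}(x)\|.$$
\end{lemma}
\begin{proof}
Write $k=k_j$, and let $(E_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the Hermitian $k\times k$ matrices. Then $X_i=k^{-1/2}\sum_\alpha E_\alpha\otimes Y_{i\alpha}$, where the $Y_{i\alpha}$ are independent GUE matrices of size $n_j$.

The limiting elements $x_i=k^{-1/2}\sum_\alpha E_\alpha\otimes s_{i\alpha}$ form a free semicircular family that is free from $M_k(\C)$, with respect to a faithful trace. So $\reg_{H_j}(H_j)$ and the unitaries $\phi(x_i)$ generate $C_r^*(G_j)$ with its canonical trace. The same holds with $\overline\phi$ in place of $\phi$, and the complex conjugate of a GUE matrix is GUE.

Strong convergence is preserved by matrix amplification and by continuous functional calculus. The lemma now follows from (F1) and Voiculescu's asymptotic freeness theorem.
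\end{proof}

Enumerate $G$, and enumerate the elements of $\C[G\times G]$ with coefficients in $\mathbb Q+i\mathbb Q$. Let $\Omega_j$ be the set of representations $\rho:G\to U(N_j)$ such that
$$|\tr\rho(g)-\langle\reg_{G_j}(g)\delta_e,\delta_e\rangle|\le1/j$$
for the first $j$ elements $g$. By Lemma 3.1.1 we may fix $n_j\ge j$ so that the following event has probability at least $1-1/j$: both $\pi_j$ and $\pi'_j$ lie in $\Omega_j$, and
\begin{equation}\label{norm}
\|(\pi_j\boxtimes\overline{\pi_j'})(x)\|\le\|\reg_{G_j\times G_j}(x)\|+1/j\quad\text{for the first $j$ elements $x$.}
\end{equation}
Every sequence $\rho_j\in\Omega_j$ induces a trace preserving normal embedding $\rho_\omega$ of $\cM$ into the tracial ultraproduct $\prod_\omega M_{N_j}(\C)$.

\subsection{Conjugating two independent models}

\begin{lemma}
Let $\cQ_1,\cQ_2\subseteq\cM$ be amenable with diffuse intersection. There are pairs $\rho_j,\rho_j'\in\Omega_j$ satisfying \eqref{norm}, and a unitary $V\in\prod_\omega M_{N_j}(\C)$, such that
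$$\rho_\omega(x)V=V\rho'_\omega(x)\qquad\text{for all }x\in\cQ_1\vee\cQ_2 .$$
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1$ and finite subsets $Y_i$ of the unit ball of $\cQ_i$. By Kaplansky's theorem, for each $y\in Y_1\cup Y_2$ there is $\hat y\in\C[G]$ with $\|\hat y-y\|_2<\epsilon$ and with norm at most $1$ in the full C$^*$-algebra of $G$. For a representation $\rho:G\to U(N_j)$, let $\rho(Y_i)$ be the tuple $(\rho(\hat y))_{y\in Y_i}$, and put $\rho(Y)=(\rho(Y_1),\rho(Y_2))$. For two tuples of matrices, put
$$d\big((b_l),(c_l)\big)=\min_{u\in U(N_j)}\max_l\|ub_lu^*-c_l\|_2 ,$$
where $\|\cdot\|_2$ is the normalized Hilbert--Schmidt norm. We first show that
\begin{equation}\label{close}
\lim_{j\to\omega}\mathbb P\big(d(\pi_j(Y),\pi_j'(Y))<14\epsilon\big)=1 .
\end{equation}

\emph{Step 1: few conjugacy classes occur.} Fix $\rho^0_j\in\Omega_j$ and an integer $m$. Choose projections $p_1,\dots,p_m\in\cQ_1\cap\cQ_2$ of trace $1/m$ with sum $1$. Lift the $\rho^0_\omega(p_l)$ to a partition of unity in $M_{N_j}(\C)$. For $\omega$-almost all $j$, its projections have rank at most $2N_j/m$. The group $\mathcal W_j$ of unitaries commuting with this partition then has an $\epsilon$-net in operator norm with at most $(3/\epsilon)^{4N_j^2/m}$ elements. For $W\in\mathcal W_j$ put
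$$c(W)=\big(\rho_j^0(Y_1),\,W\rho^0_j(Y_2)W^*\big).$$
We claim that, for $\omega$-almost all $j$, every $\rho\in\Omega_j$ satisfies $d(\rho(Y),c(W))<3\epsilon$ for some $W\in\mathcal W_j$.

Otherwise choose $\rho_j\in\Omega_j$ violating this for $\omega$-almost all $j$. By (F3) there are unitaries $V_1,V_2$ in the ultraproduct with $\rho_\omega=\operatorname{Ad}V_i\circ\rho^0_\omega$ on $\cQ_i$. The unitary $W=V_1^*V_2$ commutes with every $\rho^0_\omega(p_l)$, so it lifts to unitaries $W_j\in\mathcal W_j$. Moreover, $\operatorname{Ad}V_1^*\circ\rho_\omega$ equals $\rho_\omega^0$ on $\cQ_1$ and equals $\operatorname{Ad}W\circ\rho^0_\omega$ on $\cQ_2$. Replacing each $y$ by $\hat y$ gives $\lim_\omega d(\rho_j(Y),c(W_j))\le2\epsilon$. This contradiction proves the claim.

Passing to the net costs at most $2\epsilon$. So for $\omega$-almost all $j$ there is a deterministic $W_j\in\mathcal W_j$ such that $D_j=d(\pi_j(Y),c(W_j))$ satisfies
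$$\mathbb P(D_j<5\epsilon)\ge\tfrac12(3/\epsilon)^{-4N_j^2/m}.$$

\emph{Step 2: concentration.} The map $X\mapsto\phi(X)$ is Lipschitz for $\|\cdot\|_2$, uniformly in the dimension. Thus $D_j$ is an $(L/N_j)$-Lipschitz function of finitely many independent standard Gaussian variables. The constant $L>0$ depends only on the elements $\hat y$, and not on $m$ or $j$. Therefore
$$\mathbb P(|D_j-\mathbb ED_j|\ge\epsilon)\le2\exp(-\epsilon^2N_j^2/2L^2).$$
Choose $m$ with $4m^{-1}\log(3/\epsilon)<\epsilon^2/2L^2$. Comparing the last two estimates gives $\mathbb ED_j<6\epsilon$ for $\omega$-almost all $j$. Hence $D_j<7\epsilon$ with probability tending to $1$ along $\omega$. The same holds for $\pi'_j$, and \eqref{close} follows.

\emph{Step 3: diagonalization.} Apply \eqref{close} to a sequence $\epsilon_r\to0$ and to increasing finite sets whose unions are $\|\cdot\|_2$-dense in the unit balls of $\cQ_1$ and $\cQ_2$. We can find $r(j)\to\infty$ along $\omega$ and realizations $\rho_j,\rho_j'\in\Omega_j$ that satisfy \eqref{norm} and lie in the first $r(j)$ of the events in \eqref{close}.

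The embeddings $\rho_\omega$ and $\rho'_\omega$ are then approximately unitarily conjugate on $\cQ_1\cup\cQ_2$. By countable saturation of the ultraproduct, a single unitary conjugates them exactly on this set. It then conjugates them on $\cQ_1\vee\cQ_2$.
\end{proof}

\subsection{A dichotomy}

\begin{theorem}
Let $\cQ_1,\cQ_2\subseteq\cM$ be amenable with diffuse intersection, and put $\cP=\cQ_1\vee\cQ_2$. If $z$ is a nonzero central projection of $\cP$ and $\cP z$ has no amenable direct summand, then $\cP z\prec\cN$.
\end{theorem}
\begin{proof}
Take $\rho_j,\rho_j',V$ from Lemma 3.2.1. The $L^2$-space of the ultraproduct is a normal $\cM$-bimodule, with left action $\rho_\omega$ and right action $\rho'_\omega$. The vector $V$ is $\cP$-central and implements the trace of $\cM$. Let $\cH_0$ be the subbimodule that it generates.

\emph{Step 1: boundary projections.} Write the elements of $G_j$ as reduced words in the letters $a_i^{\pm1}$ and the nontrivial elements of $H_j$. Let $p_{i,j}$ be the projection of $\ell^2(G_j)$ onto the span of the words beginning with $a_i$. In the C$^*$-ultraproduct $\prod_\omega B(\ell^2(G_j\times G_j))$, let $\mathcal C$ be the C$^*$-algebra generated by the image of $G\times G$ and the projections $p_i=(p_{i,j}\otimes1)_j$.

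By \eqref{norm}, the functional $x\mapsto\langle xV,V\rangle$ is well defined and contractive on the image of $\C[G\times G]$ in $\mathcal C$. It is unital, so it extends to a state on $\mathcal C$. Let $(\cK,\xi)$ be the GNS representation of this state. We identify the cyclic subspace of $\xi$ under $G\times G$ with $\cH_0$, and $\xi$ with $V$.

Denote by $\pi$ the representation of the first copy of $G$ on $\cK$. The second copy commutes with $\pi(G)$ and with the $p_i$, and it acts normally on $\cH_0$. It therefore extends to a normal right action of $\cM$ on all of $\cK$, commuting with $\pi(G)$ and the $p_i$.

Let $\mathcal T$ be the Bass--Serre tree with vertex set $G/H$, base vertex $o=H$, and edge set $E=G\times\mathbb N$, where $(g,i)$ joins $gH$ to $ga_iH$. The projections $\pi(g)p_i\pi(g)^*$ commute with one another, since they are represented by multiplication operators. Their joint spectral measure $\mu$ is a $G$-equivariant projection valued measure on the space of orientations of $\mathcal T$. Here $\pi(g)p_i\pi(g)^*$ corresponds to the event that $(g,i)$ points toward $ga_iH$.

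The edges at $o$ are $(h,i)$ and $(ha_i^{-1},i)$ for $h\in H$. In the $j$-th coordinate, the events that these edges point away from $o$ are the projections onto the words beginning with $ha_i$ and with $ha_i^{-1}$, respectively. For two distinct edges these sets of words are disjoint once $j$ is large. So $\mu$ is concentrated on the orientations in which every vertex has at most one outgoing edge.

For such an orientation, all oriented paths lead to one and the same sink, or to one and the same end. Let $X_v$ and $X_\partial$ be the corresponding invariant Borel sets, and put
$$\xi_v=\mu(X_v)\xi,\qquad \xi_\partial=\mu(X_\partial)\xi.$$
The projections $\mu(X_v)$ and $\mu(X_\partial)$ commute with $G\times G$. Hence the closures $\cH_v$ and $\cH_\partial$ of their images of $\cH_0$ are normal $\cM$-bimodules, and $\xi_v,\xi_\partial$ are $\cP$-central. We have $\|z\xi_v\|^2+\|z\xi_\partial\|^2=\tau(z)>0$.

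\emph{Step 2: $z\xi_\partial=0$.} For $x\in X_\partial$, let $m_n(x)$ be the uniform probability measure on the first $n$ edges of the oriented path starting at $o$. Since rays to the same end merge,
$$\|g\,m_n(x)-m_n(gx)\|_1\le2\,\mathrm{dist}(o,go)/n .$$
On $\cK_\partial=\mu(X_\partial)\cK$ define isometries
$$J_n:\cK_\partial\to\ell^2(E)\otimes\cK_\partial,\qquad J_n\eta=\sum_{e\in E}\delta_e\otimes\mu\big(m_n(\cdot)(e)^{1/2}\big)\eta .$$
They commute with the right action of $\cM$. If $\kappa$ is the permutation representation of $G$ on $\ell^2(E)$, then $\|(\kappa(g)\otimes\pi(g))J_n-J_n\pi(g)\|\to0$.

The unitary $\delta_{(g,i)}\otimes\eta\mapsto\delta_{(g,i)}\otimes\pi(g)^{-1}\eta$ also commutes with the right action. It conjugates $\kappa\otimes\pi$ to $\kappa\otimes1$, which is a multiple of $\reg_G$. Consequently the two actions on $\cH_\partial$ define a representation of $C_r^*(G)\otimes_{\min}\cM^{op}$.

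The left action on $\cH_\partial$ is normal. So for $x_l,y_l\in\cM$, the operator $\eta\mapsto\sum_lx_l\eta y_l$ is a weak limit of the operators $\eta\mapsto\sum_l\theta_\alpha(x_l)\eta y_l$, where the $\theta_\alpha$ are the complete contractions of (F5). Its norm is therefore at most $\|\sum_lx_l\otimes y_l^{op}\|_{\min}$.

Suppose that $z\xi_\partial\neq0$. This vector defines a normal trace on $\cP z$; let $z_0$ be its support. If $c\le z_0$ is a nonzero central projection and $u_1,\dots,u_m\in\cP$ are unitaries, then $c\xi_\partial\ne0$ and
$$\sum_i(u_ic)\,c\xi_\partial\,(u_ic)^*=m\,c\xi_\partial.$$
By (F4), $\cP z_0$ is amenable, contrary to the hypothesis. Hence $z\xi_\partial=0$, and so $z\xi_v\neq0$.

\emph{Step 3: intertwining.} Let $r$ be the value of $\mu$ on the orientations with sink $o$. It commutes with $\pi(H)$ and with the right action, and $\mu(X_v)\cK=\bigoplus_{gH}\pi(g)r\cK$.

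Let $\cK_o\subseteq r\cK$ be the largest invariant subspace on which $\pi|_H$ extends normally to $\cN$. It is invariant under the right action. It contains every $r\pi(g)^{-1}\xi$, because $H$ acts normally on $\cH_0$. Thus $\xi_v$ lies in the normal $\cM$-bimodule
$$\bigoplus_{gH}\pi(g)\cK_o\cong L^2(\cM)\otimes_\cN\cK_o.$$

Suppose that $\cP z\not\prec\cN$, and let $u_n\in\cP z$ be unitaries witnessing this. For $g,g'\in G$ and $\eta,\eta'\in\cK_o$,
$$|\langle u_n\,\pi(g)\eta\,u_n^*,\pi(g')\eta'\rangle|\le\|E_\cN(g'^{-1}u_ng)\eta\|\,\|\eta'\|\longrightarrow0 .$$
By density, $\langle u_n\xi_vu_n^*,\xi_v\rangle\to0$. But this inner product equals $\|z\xi_v\|^2>0$ for every $n$. The contradiction completes the proof.
\end{proof}

\section{The Peterson--Thom Property in Type III}

Put $D=L(F_\infty)\ot B(\ell^2)$. Every nonzero finite corner of $D$ is isomorphic to $L(F_\infty)$ \cite{Ra}.

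Throughout this section, $M_0$ is a factor of type III$_\lambda$, $0<\lambda<1$, whose discrete core is isomorphic to $D$. We fix a faithful normal state $\varphi_0$ on $M_0$ with $\sigma^{\varphi_0}_T=\mathrm{id}$, where $T=2\pi/|\log\lambda|$. Let $(M_1,\varphi_1)$ be $\Gamma(\reg_\R^{\oplus\infty})''$ with its free quasi-free state, and put
$$(M,\varphi)=(M_0,\varphi_0)*(M_1,\varphi_1),\qquad B=L_\varphi(\R),\qquad C_0=M_0\vee B .$$

\subsection{The structure of the core}

The algebra $C_0$ is the core of $M_0$. By the structure theory of type III$_\lambda$ factors \cite[Chapter XII]{Ta},
$$C_0\cong Z\ot D.$$
Here the center $Z\subseteq B$ is generated by $\Lambda_\varphi(T)$, and the trace is the product of a diffuse probability measure on the spectrum of $Z$ with a trace on $D$.

\begin{lemma}
Let $H=\mathbb Z\times F_\infty$. There are projections $p\in C_0$ of arbitrarily large finite trace, each admitting an isomorphism
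$$\big(C_0\subseteq C(M)\big)\ \cong\ \big(L(H)\ot B(\ell^2)\subseteq L(H*F_\infty)\ot B(\ell^2)\big)$$
that sends $p$ to $1\otimes e_{11}$. In particular, $C(M)$ is a factor.
\end{lemma}
\begin{proof}
Take $p=1\otimes p_0$, where $p_0\in D$ is a nonzero finite projection. Then $\cN=pC_0p\cong Z\ot L(F_\infty)\cong L(H)$ as tracial algebras, and $C_0=\cN\ot B(\ell^2)$.

For a semifinite algebra $C$ and a symmetric $C$-bimodule $\cH$, let $\Phi(C,\cH)$ be Shlyakhtenko's algebra. It is generated on the full Fock space of $\cH$ by $C$ and the $C$-valued semicircular operators, and it depends only on the symmetric bimodule. See \cite{Sh2,Sh3} and \cite[Section 4]{HSV}.

By those references, the core of a free Araki--Woods factor is $\Phi(B,\cH_1)$, where $B\cong L^\infty(\R)$ and $\cH_1$ is a direct integral over $\R^2$. The measure class and the multiplicity at $(x,y)$ are given by those of the orthogonal representation at $x-y$. For $M_1$ this means Lebesgue measure and infinite multiplicity.

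The involution of $\cH_1$ exchanges the fibers over $(x,y)$ and $(y,x)$. Choose measurable orthonormal bases over $\{x<y\}$ and transport them by the involution. This gives
$$\cH_1\cong L^2(B)\otimes\ell^2\otimes L^2(B),$$
with the involution $\xi\otimes\zeta\otimes\eta\mapsto\eta^*\otimes\bar\zeta\otimes\xi^*$.

By \cite{Ue1}, $C(M)=C_0*_B\Phi(B,\cH_1)$. Comparing Fock spaces, this algebra is $\Phi(C_0,\cH)$, where
$$\cH=L^2(C_0)\otimes_B\cH_1\otimes_BL^2(C_0)=L^2(C_0)\otimes\ell^2\otimes L^2(C_0).$$
Since $C_0=\cN\ot B(\ell^2)$, we have $\Phi(C_0,\cH)=\Phi(\cN,p\cH p)\ot B(\ell^2)$. Finally, $p\cH p\cong L^2(\cN)\otimes K\otimes L^2(\cN)$, with $K$ infinite dimensional and with an involution of the same form. Hence $\Phi(\cN,p\cH p)=\cN*L(F_\infty)$.
\end{proof}

\subsection{Joins of amenable subalgebras of the core}

\begin{lemma}
Let $f\in C_0$ be a projection of finite trace, and let $\cQ_1,\cQ_2\subseteq fC_0f$ be amenable. Suppose that $\cQ_1\cap\cQ_2$ contains unitaries $w_n$ such that, for every $x\in C_0$,
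$$\sup\{|\Tr(bxw_n)|:b\in Z,\ \|b\|\le1\}\longrightarrow0 .$$
Then $\cQ_1\vee\cQ_2$ is amenable.
\end{lemma}
\begin{proof}
The algebras $\cQ_i\vee Zf$ are amenable, because $Z$ is central. So we may assume that $Zf\subseteq\cQ_i$. Disintegrate over the spectrum of $Z$. For almost every $s$ we obtain amenable subalgebras $\cQ_i(s)\subseteq f(s)Df(s)$.

Let $(d_k)$ be an $L^2$-dense sequence in $D\cap L^2(D)$. By hypothesis, each sequence of functions $s\mapsto\Tr_D(d_kw_n(s))$ tends to $0$ in $L^1$. After passing to a subsequence, all of them tend to $0$ almost everywhere.

Thus for almost every $s$ with $f(s)\ne0$, the algebra $\cQ_1(s)\cap\cQ_2(s)$ contains a weakly null sequence of unitaries, and so it is diffuse. By (F2), $\cQ_1(s)\vee\cQ_2(s)$ is amenable. The direct integral of these algebras is $\cQ_1\vee\cQ_2$, which is therefore amenable.
\end{proof}

\begin{proposition}
Let $A\subseteq M$ be diffuse and abelian, and let $q\in A'\cap C(M)$ be a nonzero projection of finite trace. If $\cQ_1,\cQ_2\subseteq qC(M)q$ are amenable and contain $Aq$, then $\cP=\cQ_1\vee\cQ_2$ is amenable.
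\end{proposition}
\begin{proof}
Choose unitaries $u_n\in A$ tending weakly to $0$. The unitaries $u_nq$ show that $\cQ_1\cap\cQ_2$ is diffuse. Suppose that $\cP$ is not amenable, and let $z\ne0$ be a central projection of $\cP$ such that $\cP z$ has no amenable direct summand.

Take $p$ from Lemma 4.1.1 with $\Tr(p)>\Tr(q)$. Since $C(M)$ is a factor, there is a partial isometry $w$ with $w^*w=q$ and $ww^*\le p$. Let $R$ be a diffuse abelian subalgebra of the corner of $C(M)$ under $p-ww^*$.

The group $H=\mathbb Z\times F_\infty$ is residually finite and exact. So Theorem 3.3.1 applies to the subalgebras $w\cQ_iw^*\oplus R$ of $pC(M)p\cong L(H*F_\infty)$. It gives $w\cP zw^*\prec pC_0p$. By Lemma 2.3.1 there is a nonzero partial isometry $v\in C(M)$ such that
$$vv^*\in\cP'\cap zC(M)z\qquad\text{and}\qquad v^*\cP v\subseteq C_0 .$$

Put $f=v^*v\in C_0$, which has finite trace, and put $\theta(x)=v^*xv$. Then $\theta:\cP\to fC_0f$ is a unital normal homomorphism, and its image is isomorphic to a nonzero direct summand of $\cP z$. For $x\in C_0$ and $b\in Z\subseteq B$,
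$$\Tr\big(bx\,\theta(u_nq)\big)=\Tr\big(b\,(xv^*)\,u_n\,v\big).$$
By Lemma 2.2.1 this tends to $0$ uniformly over $\|b\|\le1$. Lemma 4.2.1 now shows that $\theta(\cP)=\theta(\cQ_1)\vee\theta(\cQ_2)$ is amenable. This contradicts the choice of $z$.
\end{proof}

\subsection{From the core to the factor}

\begin{theorem}
The factor $M=M_0*\Gamma(\reg_\R^{\oplus\infty})''$ has the Peterson--Thom property.
\end{theorem}
\begin{proof}
Let $A\in AE(M)$ be diffuse and abelian. By Lemma 2.1.1 it suffices to show that $S=S_M(A)$ is amenable. Call a faithful normal state $\chi$ on $M$ \emph{adapted} if $\sigma^\chi$ fixes $A$ pointwise. Fix an adapted state $\psi$.

\emph{Step 1.} Let $\chi$ be adapted, and let $\cP_1,\cP_2\subseteq C(M)$ be amenable subalgebras that contain $A\vee L_\chi(\R)$. We claim that $\cP_1\vee\cP_2$ is amenable.

Choose projections $q_r\in L_\chi(\R)$ of finite trace that increase to $1$. They commute with $A$. By Proposition 4.2.1 the algebras
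$$\big(q_r\cP_1q_r\vee q_r\cP_2q_r\big)\oplus\C(1-q_r)$$
are amenable. They increase, and their union is dense in $\cP_1\vee\cP_2$. This proves the claim.

\emph{Step 2.} The algebra $P=A'\cap M$ is $\sigma^\psi$-invariant. We claim that $\cP=P\vee L_\psi(\R)$ is amenable.

Let $q\in L_\psi(\R)$ be a nonzero projection of finite trace. Since $Aq$ is central in $q\cP q$, this corner is generated by the abelian algebras $Aq\vee\{u\}''$, where $u$ runs over its unitaries. By Proposition 4.2.1 and induction, every finite join of these algebras is amenable. Hence $q\cP q$ is amenable, and letting $q$ increase to $1$ proves the claim. In particular, $P\in AE(M)$, so $P\subseteq S$.

\emph{Step 3.} Let $Q\in AE(M)$ contain $A$, and let $E_Q:M\to Q$ be a faithful normal expectation. Let $E_A:M\to A$ be the $\psi$-preserving expectation, and put $\chi_Q=\psi\circ E_A\circ E_Q$. This state is adapted and its modular group preserves $Q$. So $\cP_Q=Q\vee L_{\chi_Q}(\R)$ is amenable.

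Both $\sigma^{\chi_Q}$ and $\sigma^\psi$ fix $A$ pointwise. Therefore $[D\chi_Q:D\psi]_t\in P$ for all $t$, and so $L_{\chi_Q}(\R)\subseteq\cP$. Thus both $\cP$ and $\cP_Q$ contain $A\vee L_{\chi_Q}(\R)$.

By Step 1 and induction, $\cP\vee\cP_{Q_1}\vee\dots\vee\cP_{Q_k}$ is amenable for any finitely many such subalgebras $Q_1,\dots,Q_k$. These algebras form an increasing net that generates $S\vee L_\psi(\R)$, which is therefore amenable. Since $\sigma^\psi$ preserves $S$, this algebra is the core of $S$. Hence $S$ is amenable.
\end{proof}

\section{Free Araki--Woods Factors and Free Products of Amenable Algebras}

Fix $T>0$ and put $\lambda=e^{-2\pi/T}$. Let $U_0$ be the direct sum of infinitely many copies of each irreducible orthogonal representation of $\R/T\mathbb Z$. By \cite[Section 6]{Sh1}, $\Gamma(U_0)''$ is the free Araki--Woods factor $T_\lambda$ of type III$_\lambda$. Its free quasi-free state is periodic and has centralizer $L(F_\infty)$, so its discrete core is $D$.

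\subsection{Free Araki--Woods factors}

\begin{theorem}
Suppose that $U_s(T)=1$ for some $T>0$. Then $\Gamma(U)''$ has the Peterson--Thom property. In particular, every free Araki--Woods factor that is not of type {\rm III}$_1$ has the property.
\end{theorem}
\begin{proof}
The representation $U_s$ is contained in $U_0$, and $U_{ac}$ is contained in $\reg_\R^{\oplus\infty}$. Hence $\Gamma(U)''$ is a subalgebra with expectation of $T_\lambda*\Gamma(\reg_\R^{\oplus\infty})''$. Apply Theorem 4.3.1 and Lemma 2.1.1(iii).

For the last assertion, recall that a free Araki--Woods factor is of type III$_1$ unless $U$ is periodic or trivial; see \cite{Sh1,BHV}.
\end{proof}

\begin{remark}
{\rm Suppose that $U$ has a nonzero eigenfrequency or a fixed subspace of dimension at least two. Then the centralizer of the free quasi-free state $\varphi$ is not amenable, and it commutes with the diffuse algebra $L_\varphi(\R)$.

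For a nonzero projection $q\in L_\varphi(\R)$ of finite trace, the abelian subalgebras of $qC(\Gamma(U)'')q$ containing $L_\varphi(\R)q$ therefore generate a nonamenable algebra. So this corner of the core fails the Peterson--Thom property, and the criteria of \cite{HJKN} do not apply.}
\end{remark}

\subsection{Free products of amenable algebras}

\begin{theorem}
Suppose that $U_s(T)=1$. Let $(N_i,\varphi_i)$, $i\ge1$, be amenable von Neumann algebras with faithful normal states such that $\sigma_T^{\varphi_i}=\mathrm{id}$. Then $*_i(N_i,\varphi_i)$ and $*_i(N_i,\varphi_i)*\Gamma(U)''$ have the Peterson--Thom property.
\end{theorem}
\begin{proof}
We first reduce to a single amenable factor, as in the proof of \cite[Theorem 3.3.3]{HLSW}. The tensor product $N=\overline\bigotimes_i(N_i,\varphi_i)$ is amenable, and its modular group has period $T$.

Put $M_0=N*T_\lambda$. By Ueda's results \cite{Ue2,Ue3}, $M_0$ is a factor of type III$_\lambda$ whose discrete core is $D$. The free product state on $M_0$ has period $T$. So Theorem 4.3.1 applies to $M_0$.

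Since $U_0$ absorbs the trivial representation, $T_\lambda\cong L(\mathbb Z)*T_\lambda$ by a state preserving isomorphism. Let $u$ be the generator of $L(\mathbb Z)$. It is a Haar unitary in the centralizer. The algebras $u^iN_iu^{-i}$, $i\ge1$, together with the remaining copy of $T_\lambda$, are free and are invariant under the modular group.

Thus $*_i(N_i,\varphi_i)*T_\lambda$ embeds into $M_0$, preserving the state and with expectation. It follows that both algebras in the statement embed with expectation into $M_0*\Gamma(\reg_\R^{\oplus\infty})''$. Theorem 4.3.1 and Lemma 2.1.1(iii) complete the proof.
\end{proof}

\end{document}
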